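\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Legitimate colorings of projective planes\\ with five and seven colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the conjecture of Alon and F\"uredi that the legitimate coloring
number of a large projective plane is $6$ or $7$. The upper bound is true:
$\chi(\Pi_q)\le 7$ for every plane of large order. The lower bound is false:
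$\chi(\PG(2,4^m))=5$ for all large $m$.
\end{abstract}

\section{Introduction}

The lines of a finite projective plane can be identified through a partition
of the plane in at least two natural ways. One may record which classes a line
meets, which is essentially the partition dimension problem \cite{BN}, or one
may record how many points it has in each class. The first way needs a
logarithmic number of classes, while a bounded number is enough for the second.
This paper is about the second.

Let $\Pi_q$ be a projective plane of order $q$, and let $\PG(2,q)$ be the plane
over the field $\F_q$. If the points are partitioned into color classes
$E_1,\dots,E_k$, then the \textit{type} of a line $\ell$ is the vector
$$(|\ell\cap E_1|,\dots,|\ell\cap E_k|).$$
The coloring is \textit{legitimate} if the $q^2+q+1$ lines have pairwise
different types. The least $k$ for which such a coloring exists is the
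\textit{legitimate coloring number} $\chi(\Pi_q)$. Answering a question of Rosa,
Alon and F\"uredi proved the following in 1989.

\begin{theorem}[\cite{AF}]\label{af}
If $q$ is sufficiently large, then $5\le\chi(\Pi_q)\le 8$ for every projective
plane of order $q$.
\end{theorem}

Bissacot and Doin \cite{BD} lowered the order from which eight colors suffice,
and treated small planes with more colors. Nagy and Weiner \cite{NW} recently
studied how evenly a single color class can meet the lines, as well as
legitimate colorings of linear hypergraphs. To our knowledge neither bound of
Theorem~\ref{af} has been improved, and $\chi$ has not been determined for any
infinite family of planes. Alon and F\"uredi expected that both bounds could be
improved. Their conjecture is recorded as open in \cite[Section 3]{BD}.

\begin{conjecture}[Alon, F\"uredi]\label{conj}
If $q$ is sufficiently large, then $6\le\chi(\Pi_q)\le 7$.
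\end{conjecture}

We prove one half of this conjecture and disprove the other.

\begin{theorem}\label{seven}
If $q$ is sufficiently large, then $\chi(\Pi_q)\le 7$ for every projective plane
of order $q$.
\end{theorem}

\begin{theorem}\label{five}
If $m$ is sufficiently large, then $\chi(\PG(2,4^m))=5$.
\end{theorem}

Thus $5$ is the best lower bound that holds for all large planes.

Both proofs grow out of the construction of Bl\'azsik and Nagy \cite{BN} for the
partition dimension. There, half of a line serves as a yes-or-no question about
every line crossing it. Random questions of this kind separate almost all
pairs, and the remaining pairs, together with an exceptional pencil, are
separated by searching sets. For Theorem~\ref{seven} we follow the plan of a
random stage and a tailored repair. For Theorem~\ref{five} we ask about
$2\log_2q$ questions, again by coloring parts of the lines of a pencil. The new
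point is that a question no longer needs a class of its own: the answers are
stored in the binary digits of four intersection numbers.

Section 2 contains the proof of Theorem~\ref{seven}, and Section 3 the
construction behind Theorem~\ref{five}. Some open problems are collected in
Section 4.

\section{Upper bound}

We color the plane randomly with six colors, and then separate the remaining
pairs of lines by splitting one class in two. Ahadi and Alipour \cite{AA} use
such a splitting for random graphs, but their criterion needs far fewer
unseparated pairs than we have. Instead we bias the splitting by a signed sum
of the offending lines, in the spirit of the rounding argument of Yehuda and
Yehudayoff \cite{YY}. Throughout this section $q$ is large.

\begin{lemma}\label{random}
The points of $\Pi_q$ can be colored with six colors so that
\begin{enumerate}[(i)]
\item no six lines have the same type,
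\item the set $\cD$ of lines that share their type with another line has size
at most $q^{8/5}$,
\item every line has at least $q/7$ points of color $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color the points independently and uniformly. By Stirling's formula, the vector
of color counts of a set of at least $q/2$ points takes any given value with
probability at most $Cq^{-5/2}$, where $C$ is an absolute constant.

Take distinct lines $\ell_1,\dots,\ell_s$ with $s\le 6$. Each has at least $q-4$
private points, that is, points on none of the others. Reveal all colors except
those of the private points of $\ell_2,\dots,\ell_s$. Now the type of $\ell_1$ is
fixed and the other types are independent. Hence the $s$ types coincide with
probability at most $(Cq^{-5/2})^{s-1}$. The expected number of sextuples
violating (i) is therefore $O(q^{12-25/2})=o(1)$, and the expectation of $|\cD|$
is $O(q^{3/2})$. So (i) and (ii) hold with probability $1-o(1)$ by Markov's
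inequality, and so does (iii) by Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
Fix a coloring as in Lemma~\ref{random}. We will recolor some points of color
$6$ with color $7$. The new type of a line determines the old one, so we only
have to separate lines of $\cD$ that had the same type.

Let $d(P)$ be the number of lines of $\cD$ through the point $P$, and let $U$ be
the set of points of color $6$ with $d(P)\le q^{7/10}$. For $\ell\in\cD$ we have
$\sum_{P\in\ell}d(P)=|\cD|+q\le 2q^{8/5}$. Thus at most $2q^{9/10}$ points of
$\ell$ have $d(P)>q^{7/10}$, and so $|\ell\cap U|\ge q/8$.

Divide $\cD$ into groups according to type. Give the lines of each group
distinct labels $c_\ell\in\{1,\dots,5\}$. Choose an independent uniform random
sign for each group, and let $\varepsilon_\ell$ be the sign of the group of
$\ell$. Put $\gamma_\ell=c_\ell q/|\ell\cap U|\le 40$, and define
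$$h(P)=\sum_{\ell\in\cD,\ P\in\ell}\varepsilon_\ell\gamma_\ell\quad (P\in U),
\qquad h(P)=0\quad(P\notin U).$$
Since two lines meet in exactly one point, for $\ell\in\cD$ we have
$$\sum_{P\in\ell}h(P)=\varepsilon_\ell c_\ell q+R_\ell,\qquad\text{where}\quad
R_\ell=\sum_{\substack{\ell'\in\cD\setminus\{\ell\}\\ \ell\cap\ell'\subseteq U}}
\varepsilon_{\ell'}\gamma_{\ell'}.$$
Both $h(P)$ and $R_\ell$ are linear combinations of the independent signs, with
coefficients at most $200$. They involve at most $q^{7/10}$ and $q^{8/5}$ signs,
respectively. By Hoeffding's inequality and a union bound, we can fix the signs
so that $|h(P)|\le q^{2/5}$ for all $P$ and $|R_\ell|\le q^{9/10}$ for all
$\ell\in\cD$.

Now recolor each point $P$ of color $6$, independently, with probability
$\frac12+\frac12q^{-2/5}h(P)$. Two lines of the same group have the same number
of points of color $6$, the same sign and different labels. Hence their
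expected numbers of recolored points differ by at least
$$\tfrac12q^{-2/5}\left(q-2q^{9/10}\right)>2q^{11/20}.$$
By Hoeffding's inequality again, with probability $1-o(1)$ the number of
recolored points on every line is within $q^{11/20}$ of its expectation. The
resulting coloring is legitimate.
\end{proof}

\section{Sharpness of the lower bound}

By Theorem~\ref{af}, it is enough to give a legitimate $5$-coloring of
$\PG(2,q)$ for $q=r^2$, $r=2^m$. We assume throughout that $m$ is large. After
fixing coordinates we outline the construction. We then build its three parts
and compute how they meet the lines, and at the end we check that the coloring
is legitimate.

Two classical facts lie behind the computations. A Baer subplane meets every
line in $1$ point modulo $r$ (see \cite{HN} for a recent use), and the function
$(-1)^{x\cdot x'}$ has a Fourier transform of constant absolute value
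\cite{McF}. We derive all the formulas that we need.

\begin{nota}\normalfont
Let $\tau:\F_q\to\F_r$ and $\tr:\F_r\to\F_2$ be the trace maps, and let
$\Tr=\tr\circ\,\tau$. The affine points are the pairs $(u,y)\in\F_q^2$. The lines
are the lines $\ell_{a,b}$ with equation $y=au+b$, the \textit{vertical} lines
$v_u$ on which $u$ is constant, and the line at infinity $\ell_\infty$.

Fix a basis $\xi_1,\xi_2$ of $\F_q$ over $\F_r$ and write $u=u_1\xi_1+u_2\xi_2$.
For a slope $a$ we use different coordinates, namely $a_1=\tau(a\xi_2)$ and
$a_2=\tau(a\xi_1)$. They determine $a$. To each affine point we attach
$$w=w(u,y)=\tau(y)+u_1u_2\in\F_r .$$
On a vertical line $w$ takes each value $r$ times. On $\ell_{a,b}$ we have
\begin{equation}\label{w}
w=(u_1+a_1)(u_2+a_2)+W,\qquad\text{where}\quad W=\tau(b)+a_1a_2 .
\end{equation}
Finally, put $m_1=m_3=\lfloor m/2\rfloor$ and $m_2=m_4=\lceil m/2\rceil$.
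\end{nota}

\begin{lemma}\label{const}
There are $\theta_0,\dots,\theta_{20},\alpha_1,\dots,\alpha_5,
\beta_1,\dots,\beta_5\in\F_r$ such that the $\theta_i$ are linearly independent
over $\F_2$, and every nonzero $\theta$ in their $\F_2$-span satisfies
$$\tr(\alpha_i\beta_j/\theta)=\begin{cases}1&\text{if } i=j,\\0&\text{if } i\ne j.\end{cases}$$
\end{lemma}

\begin{proof}
Take indeterminates $X_0,\dots,X_{20},Z_1,\dots,Z_5$, and let $L$ run over the
nonzero $\F_2$-linear forms in the $X_i$. These forms are pairwise coprime, so
the rational functions $Z_i/L$ are linearly independent over $\F_2$. Multiply
together all the forms $L$ and the numerators of all nontrivial $\F_2$-linear
combinations of the $Z_i/L$. The product is a nonzero polynomial that does not
depend on $m$. Hence it is nonzero at some point
$(\theta_0,\dots,\theta_{20},\alpha_1,\dots,\alpha_5)\in\F_r^{26}$.

Then the $\theta_i$ are linearly independent, and so are the elements
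$\alpha_i/\theta$, taken over all $i$ and $\theta$. As the trace form is
nondegenerate, we can choose each $\beta_j$ so that the functional
$x\mapsto\tr(\beta_jx)$ has the prescribed values on them.
\end{proof}

Note that the $\alpha_i$ are linearly independent, and so are the $\beta_j$. We
call $\F_2^5\times\F_2^5$ the \textit{board}, and its elements \textit{squares}.
The first coordinate of a square is its \textit{row}. For $u\in\F_q$ and
$w\in\F_r$ let
$$\rho(u)=\big(\tr(\alpha_iu_1)\big)_{i=1}^5,\qquad
\sigma(u)=\big(\tr(\beta_iu_2)\big)_{i=1}^5,\qquad
z(w)=\big(\tr(\theta_iw)\big)_{i=1}^{20}.$$
We say that $u$ \textit{lies over} the square $(\rho(u),\sigma(u))$.

\bigskip
\noindent\textbf{Construction}\\
The colors are $0,1,2,3,4$. For $1\le c\le 4$ the class of color $c$ is a set of
affine points of the form
$$E_c=R_c\ \cup\ \bigcup_{j=m_c}^{m-6}D_{c,j}\ \cup\ T_c ,$$
and all other points get color $0$. The three parts control different binary
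digits of $|\ell_{a,b}\cap E_c|$ modulo $r$.
\begin{itemize}
\item The sets $R_c$ are unions of affine Baer subplanes. They write the slope
$a$ into the lowest $m_c$ digits, and they also separate the vertical lines.
\item The set $D_{c,j}$ plays the role of a searching set. It writes one bit of
$b$ into the digit of value $2^j$.
\item The sets $T_c$ write the last twenty bits of $b$ into the top five digits.
\end{itemize}
The main difficulty is to make these sets disjoint. One more binary digit costs
four times as many points, so the sets $T_c$ fill a large part of the plane. We
pack them by solving a finite problem on the board. For a set $M$ of squares
and a square $(A,B)$, put
$$H_M(A,B)=\sum_{(\rho,\sigma)\in M}(-1)^{(A+\rho)\cdot(B+\sigma)} .$$

\begin{lemma}\label{board}
To every $z\in\F_2^{20}$ one can assign four pairwise disjoint sets of squares
$M_1(z),\dots,M_4(z)$ such that
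\begin{enumerate}[(i)]
\item $M_c(0)=\emptyset$ for all $c$,
\item at least eight squares are \emph{free}, that is, belong to no $M_c(z)$,
\item for each square $(A,B)$, the vector $\big(H_{M_c(z)}(A,B)\big)_{c=1}^4$
modulo $32$ determines $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We color the squares with $0,\dots,4$, and $M_c(z)$ will be the set of squares of
color $c$. For an $i$-dimensional subspace $\Lambda$ of $\F_2^5$, a
\textit{$\Lambda$-piece} in row $\rho$ is a set
$M=\{\rho\}\times(\sigma_0+\Lambda^\perp)$. It satisfies
\begin{equation}\label{piece}
H_M(A,B)=\begin{cases}\pm2^{5-i}&\text{if } A\in\rho+\Lambda,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Number the rows $0,\dots,31$ by their binary expansions, and let $\Lambda_i$ be
the subspace formed by the rows $0,\dots,2^i-1$. Write $z=(z_1,\dots,z_5)$ with
$z_i\in\F_2^4$. There will be five stages, which use disjoint sets of squares,
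and stage $i$ will depend on $z_i$ only.

In stage $i$, a \textit{node} is a coset of $\Lambda_{i-1}$, and a \textit{cell}
at the node $X$ is a $\Lambda_{i-1}$-piece in a row of $X$. If $X'$ is any other
node, then $X\cup X'$ is a coset of an $i$-dimensional subspace
$\Lambda\supset\Lambda_{i-1}$, and the cell splits into two $\Lambda$-pieces.
Give these pieces colors $c$ and $c'$. By \eqref{piece}, the cell contributes
$2^{5-i}$ times an integer vector to the vector in (iii). This integer vector
is zero unless $A\in X\cup X'$, and then it is congruent to $e_c+e_{c'}$ modulo
$2$. Here $e_1,\dots,e_4$ are the unit vectors and $e_0=0$. We say that the cell
\textit{sends} $e_c+e_{c'}\in\F_2^4$ to $X$ and to $X'$.

Call a vector of $\F_2^4$ \textit{light} if it has at most two nonzero
coordinates, and \textit{heavy} otherwise. So a cell can send any light vector
to its own node and to one other node of our choice. We want every node to
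receive, in total, an injective function of $z_i$. If $z_i=0$, we give all cells
color $0$. For $z_i\neq0$ we use two kinds of groups of nodes.

A \textit{pair} consists of two nodes and two cells, each cell being at one of
the two nodes. As $z_i$ is a sum of two light vectors, both nodes can receive
$z_i$.

A \textit{triple} consists of nodes $X_0,X_1,X_2$, one cell at $X_1$ and one cell
at $X_2$. The five heavy vectors span $\F_2^4$ and add up to zero, and the same
is true of the fifth roots of unity in $\F_{16}$. So we may identify $\F_2^4$
linearly with $\F_{16}$ in such a way that the heavy vectors are the fifth roots
of unity. Let $\omega$ be a primitive cube root of unity. Exactly one of
$z_i,\omega z_i,\omega^2z_i$ is heavy, say $\omega^jz_i$, and it is the sum of the
other two. For both indices $l\ne j$, send $\omega^lz_i$ to $X_l$ and $X_j$. Use
the cell at $X_l$ if $l\ne0$, and the cell at $X_j$ if $l=0$. Then $X_l$ receives
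$\omega^lz_i$ for $l=0,1,2$.

It remains to divide the nodes of each stage into such groups, using disjoint
cells. Let $\Omega=\{0,4,8,\dots,28\}\cup\{2,6\}$.
\begin{itemize}
\item In stage $1$ the nodes are the $32$ rows, and cells are whole rows. Use the
$22$ rows outside $\Omega$ as cells. Form ten triples with $X_0\in\Omega$, and one
pair.
\item In stage $2$ there are $16$ nodes, and cells are half-rows. Ten nodes
contain a row of $\Omega$ and six do not. One half of each of the rows
$0,4,\dots,28$ gives four triples, whose nodes $X_0$ are four of these six. Both
halves of the rows $2$ and $6$ give two pairs, which contain the other two.
\item In stages $i=3,4,5$, pair the two nodes in each coset of $\Lambda_i$. Take
their two cells from a single unused half-row. Use the rows $0,8,16,24$ for
$i=3$, the rows $4,20$ for $i=4$, and the row $12$ for $i=5$.
\end{itemize}
All remaining squares get color $0$. Now (i) is clear, and (ii) holds because
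half of row $28$ is never used. For (iii), let $z\ne z'$ and take the largest $i$
with $z_i\ne z_i'$. The later stages contribute equally for $z$ and $z'$, and the
earlier ones contribute multiples of $2^{6-i}$. Stage $i$ contributes $2^{5-i}$
times two vectors that differ modulo $2$. So the totals differ modulo $2^{6-i}$.
\end{proof}

We can now define
$$T_c=\big\{(u,y):\ (\rho(u),\sigma(u))\in M_c\big(z(w(u,y))\big)\big\},\qquad
\delta_c=2^{-30}\sum_z|M_c(z)| .$$

\begin{lemma}\label{top}
Let $A=(\tr(\alpha_ia_1))_{i=1}^5$ and $B=(\tr(\beta_ia_2))_{i=1}^5$, and let $W$ be
as in \eqref{w}. Then
\begin{equation}\label{T}
|\ell_{a,b}\cap T_c|=q\delta_c+\frac r{32}\Big(H_{M_c(z(W))}(A,B)
-2^{-20}\sum_zH_{M_c(z)}(A,B)\Big).
\end{equation}
In particular, this number is divisible by $2^{m-25}$ and equals
$q\delta_c+O(r)$.
\end{lemma}

\begin{proof}
Let $G(z,\rho,\sigma)$ be the indicator function of $(\rho,\sigma)\in M_c(z)$. Both
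sides of \eqref{T} are linear expressions in $G$. So it suffices to check the
resulting identity for the characters
$G=(-1)^{\kappa\cdot z+\lambda\cdot\rho+\mu\cdot\sigma}$. Put
$\theta=\sum_{i=1}^{20}\kappa_i\theta_i$, $\alpha=\sum\lambda_i\alpha_i$ and
$\beta=\sum\mu_i\beta_i$. By \eqref{w}, the substitution $x_i=u_i+a_i$ turns the
left side into
$$G(z(W),A,B)\sum_{x_1,x_2\in\F_r}(-1)^{\tr(\theta x_1x_2+\alpha x_1+\beta x_2)} .$$
On the right side, $\delta_c$ becomes the mean of $G$, and $H_{M_c(z)}(A,B)$
becomes
$$\sum_{\rho,\sigma}(-1)^{(A+\rho)\cdot(B+\sigma)}G(z,\rho,\sigma)
=32\,(-1)^{\lambda\cdot\mu}\,G(z,A,B).$$

Suppose that $\kappa\ne0$. Summing over $x_2$ forces $x_1=\beta/\theta$, so the
sum over $x_1,x_2$ is $r(-1)^{\tr(\alpha\beta/\theta)}=r(-1)^{\lambda\cdot\mu}$ by
Lemma~\ref{const}. On the right, both averages vanish, and the two sides agree.
If $\kappa=0$, the bracket in \eqref{T} vanishes. Then both sides equal $q$ if
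$\lambda=\mu=0$, and both equal $0$ otherwise.
\end{proof}

We turn to the middle digits. There are $2m-20$ pairs $(c,j)$ with $1\le c\le4$
and $m_c\le j\le m-6$. Choose elements $t_{c,j}\in\F_q$ which, together with
$\theta_1,\dots,\theta_{20}$, form a basis of $\F_q$ over $\F_2$, and let
$t_{1,m_1}=\theta_0$.

\begin{lemma}\label{middle}
There are pairwise disjoint sets $D_{c,j}$ of affine points, and a slope $a^*$,
with the following properties. Write $t=t_{c,j}$ and
$f(a,b)=|\ell_{a,b}\cap D_{c,j}|$.
\begin{enumerate}[(i)]
\item If $(u,y)\in D_{c,j}$, then $u$ lies over a free square and
$\tr(\theta_0w)=1$.
\item The number $f(a,b)$ is divisible by $2^j$. For fixed $a$, it depends only on
$\Tr(\theta_0b)$ and $\Tr(tb)$.
\item Suppose that $\Tr(tb)\ne\Tr(tb')$, and that either $t=\theta_0$ or
$\Tr(\theta_0b)=\Tr(\theta_0b')$. Then $f(a,b)-f(a,b')$ is an odd multiple of
$2^j$.
\item $|f(a^*,b)-4^j|\le 2^j$ for all $b$.
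\item Every vertical line meets $D_{c,j}$ in $0$, $q/4$ or $q/2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the subspaces of $\F_r$ defined by $\tr(\alpha_ix)=0$ for
all $i$, and by $\tr(\beta_ix)=0$ for all $i$, respectively. Both have dimension
$m-5$. The pairing $\tr(\theta_0xx')$ between them is nondegenerate. Indeed, if
$x\in V_1$ is orthogonal to $V_2$, then $\theta_0x=\sum\mu_i\beta_i$ for some
$\mu_i\in\F_2$, and Lemma~\ref{const} gives $\mu_i=\tr(\alpha_ix)=0$. Take dual
bases $g_1,\dots,g_{m-5}$ of $V_1$ and $g'_1,\dots,g'_{m-5}$ of $V_2$, and put
$$K_j=\langle g_1,\dots,g_{j+1}\rangle\,\xi_1+\langle g'_1,\dots,g'_{j+1}\rangle\,\xi_2 ,$$
the spans being taken over $\F_2$. The elements lying over a given square form
a coset of $K_{m-6}$.

Give each color $c$ two free squares of its own. Let $U_{c,m-6}$ be the coset over
the first one. For $j<m-6$ let $U_{c,j}=u^{(c)}+g_{j+2}\xi_1+K_j$, where $u^{(c)}$
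is a fixed element over the second one. These cosets are pairwise disjoint.
Define
$$D_{c,j}=\{(u,y):\ u\in U_{c,j},\ \ \tr(\theta_0w(u,y))=1,\ \ \Tr(ty)=0\}.$$
Then (i) holds. We have $\tr(\theta_0w)=\Tr(\theta_0y)+\eta(u)$, where
$\eta(u)=\tr(\theta_0u_1u_2)$. So on a vertical line we impose two affine
conditions over $\F_2$, which gives (v).

For $x\in\F_q$ put
$$\Psi(x)=\sum_{u\in U_{c,j}}(-1)^{\Tr(xu)},\qquad
\Phi(x)=\sum_{u\in U_{c,j}}(-1)^{\eta(u)+\Tr(xu)} .$$
Clearly $\Psi(x)\in\{0,\pm4^{j+1}\}$. In the coordinates given by the dual bases,
the exponent in $\Phi$ is $\sum_{i=1}^{j+1}x_ix'_i$ plus an affine function. Hence
$\Phi(x)=\pm2^{j+1}$ for every $x$. Summing
$\frac14\big(1-(-1)^{\tr(\theta_0w)}\big)\big(1+(-1)^{\Tr(ty)}\big)$ over the points
of $\ell_{a,b}$ with $u\in U_{c,j}$, we get
\begin{align*}
f(a,b)={}&4^j+\tfrac14(-1)^{\Tr(tb)}\Psi(ta)\\
&-\tfrac14(-1)^{\Tr(\theta_0b)}\Phi(\theta_0a)
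-\tfrac14(-1)^{\Tr((\theta_0+t)b)}\Phi((\theta_0+t)a).
\end{align*}
The first two terms are multiples of $4^j$, and each of the last two is
$\pm2^{j-1}$. This proves (ii). In the situation of (iii), exactly one of the last
two terms changes its sign when $b$ is replaced by $b'$, which proves (iii).

Finally, $\Psi(ta)\ne0$ for exactly $q/4^{j+1}$ slopes $a$. The sum of these numbers
over all $(c,j)$ is less than $q$. So some slope $a^*$ makes the second term
vanish for every $(c,j)$, and (iv) follows.
\end{proof}

It remains to define the sets $R_c$. Put $i(1)=i(2)=1$ and $i(3)=i(4)=2$. Choose
functions $n_c:\F_r\to\{1,\dots,2^{m_c}\}$ such that both maps
$x\mapsto(n_1(x),n_2(x))$ and $x\mapsto(n_3(x),n_4(x))$ are bijections onto the
product of the two ranges, and such that
\begin{equation}\label{star}
n_c(a^*_{i(c)})=2^{m_c}\qquad(1\le c\le4).
\end{equation}
This is possible as $m_1+m_2=m_3+m_4=m$. The four numbers $n_c(a_{i(c)})$ determine
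$a$, and likewise the four numbers $n_c(u_{i(c)})$ determine $u$.

There are $r/2^{21}$ elements $s\in\F_r$ with $\tr(\theta_0s)=0$ and $z(s)=0$. Among
them choose disjoint ordered sets $S_1,\dots,S_4$ with $|S_c|=2^{m_c}$, and let
$$R_c=\{(u,y):\ w(u,y)\text{ is one of the first }n_c(u_{i(c)})
\text{ elements of }S_c\}.$$

\begin{lemma}\label{low}
We have $|v_u\cap R_c|=r\,n_c(u_{i(c)})$. Moreover $|\ell_{a,b}\cap R_c|=O(r^{3/2})$
and
$$|\ell_{a,b}\cap R_c|\equiv r/2-n_c(a_{i(c)})\pmod r .$$
\end{lemma}

\begin{proof}
The first claim is immediate. Write $i=i(c)$. For each $x\in\F_r$, the set $R_c$
contains $n_c(x)$ sets of the form $\{u_i=x,\ w=s\}$, and it is the disjoint union
of all these sets. By \eqref{w}, the line $\ell_{a,b}$ meets such a set in exactly
one point if $x\ne a_i$, and in $0$ or $r$ points if $x=a_i$. So
$|\ell_{a,b}\cap R_c|$ exceeds $\sum_xn_c(x)-n_c(a_i)$ by $0$ or $r$. Since
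$\sum_xn_c(x)=\frac r2(2^{m_c}+1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
We first check that all the parts are disjoint. Within each of the three
families this holds by construction. The points of $R_c$ have $z(w)=0$ and
$\tr(\theta_0w)=0$. The points of $T_{c'}$ have $z(w)\ne0$ by Lemma~\ref{board}(i),
and those of $D_{c',j}$ have $\tr(\theta_0w)=1$. Finally, the sets $D_{c,j}$ lie over
free squares and the sets $T_{c'}$ do not. So we have a $5$-coloring. Write
$Y_c(\ell)=|\ell\cap E_c|$. We compare the lines in four steps.

\smallskip
\textit{Lines of different slopes.} By Lemmas \ref{top}, \ref{middle}(ii) and
\ref{low},
\begin{equation}\label{slope}
Y_c(\ell_{a,b})\equiv-n_c(a_{i(c)})\pmod{2^{m_c}} .
\end{equation}
Hence the type of $\ell_{a,b}$ determines $a$.

\smallskip
\textit{Lines of the same slope.} Consider $\ell_{a,b}$ and $\ell_{a,b'}$, where
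$\Delta=b+b'\ne0$. Their intersection numbers with $R_c$ agree modulo $r$. By
\eqref{T}, their intersection numbers with $T_c$ agree modulo $2^{m-5}$.

Suppose that $\Tr(t_{c,j}\Delta)=1$ for some $(c,j)$. If $\Tr(\theta_0\Delta)=1$, take
$(c,j)=(1,m_1)$. Otherwise take such a pair with $j$ as small as possible. We
apply Lemma~\ref{middle}(ii) and (iii). For $j'<j$ the two lines meet $D_{c,j'}$ in
the same number of points. For $j'=j$ the two numbers differ by an odd multiple
of $2^j$, and for $j'>j$ both are divisible by $2^{j+1}$. As $j+1\le m-5$, the two
values of $Y_c$ differ modulo $2^{j+1}$.

Now suppose that $\Tr(t_{c,j}\Delta)=0$ for all $(c,j)$. In particular
$\Tr(\theta_0\Delta)=0$, so the two lines meet each $D_{c,j}$ in the same number of
points. By the choice of the basis, $\tr(\theta_i\tau(\Delta))=\Tr(\theta_i\Delta)=1$
for some $1\le i\le20$. Thus the two lines have different vectors $z(W)$, while
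they have the same square $(A,B)$. By \eqref{T} and Lemma~\ref{board}(iii), their
values of $Y_c$ differ modulo $r$ for some $c$.

\smallskip
\textit{Vertical lines and $\ell_\infty$.} The vector $z(w)$ is equidistributed on
$v_u$, so $|v_u\cap T_c|$ is a multiple of $q/2^{20}$. Together with Lemmas
\ref{middle}(v) and \ref{low}, this gives
\begin{equation}\label{vert}
Y_c(v_u)\equiv r\,n_c(u_{i(c)})\pmod{q/2^{20}},\qquad 0<r\,n_c(u_{i(c)})<q/2^{20}.
\end{equation}
So the type of $v_u$ determines $u$. It also differs from the type of
$\ell_\infty$, since $Y_c(\ell_\infty)=0$ for $1\le c\le 4$.

\smallskip
\textit{The two kinds of lines against each other.} Suppose that $\ell_{a,b}$ has
the same type as $\ell$, where $\ell$ is vertical or $\ell=\ell_\infty$. By
\eqref{vert}, $r$ divides $Y_1(\ell),\dots,Y_4(\ell)$. Then \eqref{slope} and
\eqref{star} force $a=a^*$. By Lemmas \ref{top}, \ref{middle}(iv) and \ref{low},
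$$Y_1(\ell_{a^*,b})=q\delta_1+\sum_{j=m_1}^{m-6}4^j+O(r^{3/2})
=q\Big(\delta_1+\frac1{3\cdot2^{10}}\Big)+O(q^{3/4}).$$
Here $2^{30}\delta_1$ is an integer, so the main term is at distance
$q/(3\cdot2^{30})$ from the nearest multiple of $q/2^{30}$. On the other hand,
$Y_1(\ell)$ is within $O(q^{3/4})$ of such a multiple, by \eqref{vert}. This is a
contradiction for large $m$.

\smallskip
Hence the coloring is legitimate, and Theorem~\ref{af} gives
$\chi(\PG(2,4^m))=5$.
\end{proof}

\begin{remark}\normalfont
The bound on $m$ that comes from Lemma~\ref{const} is very large, and we have not
tried to optimize it.
\end{remark}

\section{Further problems and remarks}

Theorems \ref{seven} and \ref{five} decide both inequalities of
Conjecture~\ref{conj}. For the other large planes they leave the three values
$5$, $6$ and $7$ possible, and we know of no large plane that needs more than
five colors.

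\begin{problem}
Is $\chi(\Pi_q)=5$ for every projective plane of sufficiently large order?
\end{problem}

The construction of Section 3 uses characteristic $2$ for the binary digits, and
it uses the square order for the sets $R_c$. The next case may therefore be
within reach.

\begin{problem}
Determine $\chi(\PG(2,2^h))$ for large odd $h$.
\end{problem}

For general planes, one could try to run the argument of Section 2 with five
random colors in the first stage. The expected number of unseparated pairs is
then of order $q^2$, comparable to the number of points that may be recolored.
In that range our bias no longer dominates the random fluctuations, so a finer
rounding method would be needed.

\begin{problem}
Do six colors suffice for every projective plane of sufficiently large order?
\end{problem}

\end{document}
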